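\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\e{{\varepsilon}}
\def\bu{{\bf u}}
\def\M{{\mathcal M}}
\def\W{{\mathcal W}}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title{Breakdown of Multi-dimensional Plane Shocks\\ for Barotropic Flow without Sign Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study piecewise smooth perturbations of the two-shock Riemann solution of the Euler equations in two and three dimensions. Lai, Xiang and Zhou proved breakdown for the isothermal gas, under two sign conditions and an a priori bound for large times. We treat every convex pressure law and shocks of any strength. We compute the sound radiated between the shocks, and prove that whenever it is nonzero the lifespan obeys the upper bound of John--H\"ormander type, with its explicit constant. No sign condition is imposed, and a priori bounds are assumed only on bounded time intervals. For the isothermal gas, one sign condition gives breakdown for data of any size with no a priori bound. Some condition on the data is necessary: we construct nontrivial perturbations with global solutions.
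\end{abstract}

\section{Introduction}
The subject of this paper is the lifespan of fan-shaped solutions of the generalized Riemann problem for barotropic gas flow in $n=2,3$ dimensions. These solutions contain two shocks and a contact discontinuity, and start from a compactly supported perturbation, of size $\e$, of plane Riemann data.

In one dimension such wave patterns persist globally (cf.\ \cite{LiWang}). In several dimensions there is a local theory, due to Majda \cite{Majda} and M\'etivier \cite{Me} for shocks, to Coulombel and Secchi \cite{CS} for supersonic vortex sheets in the plane, and to Chen and Li \cite{CL} for composite waves. Godin \cite{God} studied long time existence for shocks of second order equations.

The closest earlier work is that of Lai, Xiang and Zhou \cite{LXZ}. For $p=\rho$ they bound the lifespan by $C\e^{-2}$ if $n=2$ and by $\exp(C/\e)$ if $n=3$. They assume sign conditions on two exponential moments of the data, and that the solution stays $O(\e)$-close to the plane one for all large times. Their identities use the linearity of the pressure. We know of no later improvement for this problem.

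Much more is known near a constant state. Sideris proved breakdown under a sign condition \cite{Si85}, and recently extended this to weak solutions whose support spreads at the sound speed \cite{Si26}. John \cite{John} and H\"ormander \cite{Ho} bounded the lifespan of irrotational flow from below in terms of the radiation field. Alinhac \cite{Al} showed that such bounds are attained under a nondegeneracy condition, and Klainerman, Wang, Yang and Yu \cite{KWYY} did so for all small compactly supported irrotational data in three dimensions.

This suggests a question: \emph{does every perturbation of the plane shocks break down, for every gas, by the time that its radiation field predicts?} We show that some perturbations radiate nothing and give global solutions. For all the radiating ones the answer is yes, provided the solution obeys the natural estimates on bounded time intervals. Without these estimates we still strengthen both theorems of \cite{LXZ}. We do not prove a matching lower bound for the lifespan.

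Several tools are borrowed. Moments over moving half-spaces, combined with convexity of the flux, come from \cite{Si85,Si26,LXZ}. Minimizing the weak formulation pointwise over all states is in the spirit of Brenier \cite{Br}. The energy in Lemma \ref{lem:prop} is the one of Ha-Duong and Joly \cite{HJ} for absorbing boundary conditions. Hyperbolic angles and functional equations for sound reflected between shocks occur in the linear Richtmyer--Meshkov theory \cite{Fr,Wo}. The Burgers approximation is that of \cite{John,Ho}.

\section{Generalized Riemann Problem and Main Results}
Let $z=(x,y)\in\R\times\R^{n-1}$, with $n=2,3$, and put $k=(n-1)/2$. With $m=\rho\bu=(m_1,m')$, the Euler equations are
\begin{equation}\label{Euler}
\rho_t+\dv m=0,\qquad m_t+\dv\frac{m\otimes m}{\rho}+\nabla p(\rho)=0 .
\end{equation}
We abbreviate them as $U_t+\sum_j\partial_jF_j(U)=0$, where $U=(\rho,m)$. The pressure is smooth on $(0,\infty)$, with
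\[
c^2=p'>0,\qquad p''\ge0 .
\]
This includes $p=\rho^\gamma/\gamma$ for every $\gamma\ge1$.

Let $\bar U$ be a plane Riemann solution with two shocks. After a Galilean transformation and a change of units, its middle state is $U_*=(1,0)$ and $c(1)=1$. Thus $\bar U=U_*$ in the wedge
\[
\W=\{t\ge0,\ \sigma_-t\le x\le\sigma_+t\},
\]
and $\bar U=U_\pm=(\rho_\pm,\rho_\pm u_\pm e_1)$ beyond its faces $\Sigma_\pm=\{x=\sigma_\pm t\}$. Here $\rho_\pm<1$, and the Rankine--Hugoniot conditions read
\begin{equation}\label{RH0}
\rho_\pm u_\pm=\sigma_\pm(\rho_\pm-1),\qquad \sigma_\pm^2=\rho_\pm\beta_\pm,\qquad
\beta_\pm:=\frac{p(1)-p(\rho_\pm)}{1-\rho_\pm}\in(0,1].
\end{equation}
Hence $-1<\sigma_-<0<\sigma_+<1$ and $\pm(\sigma_\pm-u_\pm)>c_\pm:=c(\rho_\pm)$. We set
\[
\kappa=1+\tfrac12p''(1),\qquad \mathcal S=\{\sigma_-t<x<\sigma_+t,\ x\ne0\}.
\]

The initial data are, as in \cite{LXZ},
\begin{equation}\label{data}
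(\rho,\bu)(0,z)=(\rho_\pm,u_\pm e_1)+\e(\rho_0,\bu_0)(z)\qquad\text{for }\pm(x-\e\Pi(y))>0 .
\end{equation}
The \emph{profile} $(\rho_0,\bu_0,\Pi)$ belongs to $C_0^\infty$. It may depend on $\e$ if it converges in $C_0^\infty$ as $\e\to0$, and the objects defined below then refer to its limit. At $t=0$, $\e^{-1}(U-\bar U)$ tends to the measure
\[
dV_0=(\rho_0,\ \bar\rho\bu_0+\rho_0\bar\bu)\,dz+(U_--U_+)\Pi(y)\,dy\big|_{x=0}.
\]

A \emph{fan solution} on $[0,T)$ is a weak solution with three $C^\infty$ fronts $x=\Pi_-,\Pi_0,\Pi_+$, such that:
\begin{itemize}
\item the fronts equal $\e\Pi$ at $t=0$, and $\Pi_-<\Pi_0<\Pi_+$ for $t>0$;
\item in each of the four regions, $U$ is $C^\infty$ with $\rho>0$ up to the boundary;
\item no mass crosses $\Pi_0$, while for all $t\ge0$ the gas crosses $\Pi_\pm$ towards $\Pi_0$ and its density jumps up.
\end{itemize}
Since $p$ is convex, the normal velocity relative to a shock is supersonic upstream and subsonic downstream. We write $\Omega=\{\Pi_-\le x\le\Pi_+\}$ and $\Omega_\pm=\{\pm(x-\Pi_\pm)\ge0\}$.

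Next we define the radiation of a profile in the directions
\[
\mathcal O=\{\omega\in S^{n-1}:\ \sigma_-<\omega_1<\sigma_+\}.
\]
Write $\omega=(\tanh\alpha_0,\eta)$ and $\sigma_\pm=\tanh\alpha_\pm$. Let $\mathcal E$ be the orbit of $\alpha_0$ under the reflections $\alpha\mapsto2\alpha_\pm-\alpha$. It consists of $\alpha_0$ and two chains, obtained by applying the reflections alternately. Both chains lie outside $[\alpha_-,\alpha_+]$, and $|\alpha|$ grows linearly along them. Define $d_\alpha$ for $\alpha\in\mathcal E$ by $d_{\alpha_0}=1$ and
\begin{equation}\label{refl}
\begin{gathered}
d_\alpha Q_\pm(\alpha)+d_{\alpha'}Q_\pm(\alpha')=0\quad\text{if }\alpha'=2\alpha_\pm-\alpha,\\
Q_\pm(\alpha)=1-\beta_\pm+(1-\sigma_\pm^2)\sinh^2\alpha .
\end{gathered}
\end{equation}
Each step along a chain multiplies $|d_\alpha|\cosh^2\alpha$ by $1+O(e^{-2|\alpha|})$. Put
\[
\ell_\alpha=(|\eta|\cosh\alpha,|\eta|\sinh\alpha,\eta),\qquad \nu_\alpha^\pm=|\eta|(\cosh\alpha-\sigma_\pm\sinh\alpha),\qquad A_j^\pm=F_j'(U_\pm)^{T},
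\]
\[
\Xi_\alpha=\begin{cases}\eta\cdot y+|\eta|(x\sinh\alpha-t\cosh\alpha)&\text{in }\W,\\[2pt]
\eta\cdot y-\nu_\alpha^\pm t+(x-\sigma_\pm t)(A_1^\pm-\sigma_\pm)^{-1}\big(\nu_\alpha^\pm-\sum_{j\ge2}\omega_jA_j^\pm\big)&\text{beyond }\Sigma_\pm .\end{cases}
\]
The $A_j^\pm$ have a common symmetrizer, whose product with $\mp(A_1^\pm-\sigma_\pm)$ is positive definite. The matrix $\Xi_\alpha$ is self-adjoint for this scalar product, so functions of it are well defined. Locally uniformly in $\omega$,
\begin{equation}\label{phase}
|d_\alpha|\le Ce^{-2|\alpha|},\qquad \Xi_\alpha\le C|z|-C^{-1}e^{|\alpha|}(t+|x|).
\end{equation}
Now set
\begin{equation}\label{M}
\Theta[b]=\sum_{\alpha\in\mathcal E}d_\alpha\, b(\Xi_\alpha)\ell_\alpha,\qquad
\M(s,\omega)=\int\Theta[{\bf 1}_{(s,\infty)}](0,z)\cdot dV_0(z).
\end{equation}
Lemma \ref{lem:lin} will show that $\e\M(s,\omega)$ is, to first order, the excess mass plus the momentum along $\omega$ that eventually travel ahead of the plane $z\cdot\omega=t+s$.

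By \eqref{phase}, $\M(\cdot,\omega)$ is bounded and vanishes for large $s$. Differentiating in $s$ amounts to applying $|\eta|^{-2}\eta\cdot\nabla_y$ to the profile, so $\M$ is smooth in $s$. For the same reason ${\bf 1}_{(s,\infty)}$ can be traded for the continuous function $(\cdot-s)_+$, so all $\partial_s^j\M$ are continuous in $(s,\omega)$. The \emph{radiation field} $a_0$ is defined by
\begin{equation}\label{Abel}
\M(s,\omega)=\frac{2(2\pi)^k}{\Gamma(k+1)}\int_s^\infty(s'-s)^ka_0(s',\omega)\,ds' .
\end{equation}
Explicitly,
\[
a_0=\frac1{2\sqrt2\,\pi}\int_s^\infty\frac{\partial_s^2\M(s',\omega)}{\sqrt{s'-s}}\,ds'\quad(n=2),\qquad a_0=\frac{\partial_s^2\M}{4\pi}\quad(n=3).
\]
Finally, let
\[
\Lambda=\kappa\sup_{\R\times\mathcal O}(-\partial_sa_0)\in[0,\infty].
\]
Then $\Lambda>0$ unless $\M\equiv0$. Indeed, if $a_0(\cdot,\omega)$ were nondecreasing and not identically zero, \eqref{Abel} would make $\M(\cdot,\omega)$ unbounded.

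Let $U^\e$ be fan solutions of \eqref{Euler}, \eqref{data} on $[0,T_\e)$. We use two hypotheses. Both concern only bounded time intervals, intersected with $[0,T_\e)$, and the constants may depend on the interval in any way.
\begin{itemize}
\item[(H1)] For each fixed $T$, the suprema for $t\le T$ of $|U^\e-U_*|$ in $\Omega$ and of $|U^\e-U_\pm|$ in $\Omega_\pm$ are $o(\e^{1/2})$.
\item[(H2)] On each compact subset of $\mathcal S$, $U^\e-U_*$ is $O(\e)$ in every $C^j$ norm.
\end{itemize}

\begin{thm}\label{thm:main}
Assume (H1) and (H2). If $\M\not\equiv0$, then $T_\e$ is finite for small $\e$, and
\begin{equation}\label{JH}
\limsup_{\e\to0}\e\sqrt{T_\e}\le\frac1{2\Lambda}\quad(n=2),\qquad
\limsup_{\e\to0}\e\log T_\e\le\frac1{\Lambda}\quad(n=3).
\end{equation}
\end{thm}

\begin{rem}
The constants in \eqref{JH} are those of the John--H\"ormander formula, evaluated on the radiation field of the flow with shocks. Lemma \ref{lem:A} shows that the radiated wave does not break earlier in any direction of $\mathcal O$ with $\omega_1\ne0$. This is not a lower bound for $T_\e$, which would also require control of the fronts and of the vorticity that they leave behind.
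\end{rem}

\begin{rem}
Both shocks are uniformly stable, since Majda's criterion $\sigma_\pm^2(1/\rho_\pm-1)<1$ follows from \eqref{RH0}. If $\Pi=0$ and $(\rho_0,\bu_0)$ vanishes near $x=0$, the fronts separate before the perturbation reaches them, and no vortex sheet appears. In that case (H1) and (H2) are the usual finite time estimates of the theory in \cite{Majda,Me}. Our proofs do not use this fact. For general data, as in \cite{LXZ}, we do not assert that fan solutions exist.
\end{rem}

If $\M$ is positive somewhere, the hypotheses can be reduced or dropped.

\begin{thm}\label{thm:sign}
{\rm(a)} Assume (H1) only. If $\M(s,\omega)>0$ for some $(s,\omega)\in\R\times\mathcal O$, then for small $\e$
\begin{equation}\label{order}
T_\e\le C\e^{-2}\quad(n=2),\qquad T_\e\le\exp(C/\e)\quad(n=3).
\end{equation}
{\rm(b)} Let $p=\rho$, and let $\omega$ be a unit vector with $\omega_1=0$. If data \eqref{data} of any size satisfy
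\begin{equation}\label{iso}
\int_{z\cdot\omega>s}(\rho-\bar\rho+\omega\cdot m)(0,z)\,dz>0
\end{equation}
for some $s$, there is no global fan solution. If $\M(s,\omega)>0$, then \eqref{order} holds. Neither statement needs an a priori bound on the solution.
\end{thm}

\begin{rem}\label{rem:iso}
In case (b) we have $Q_\pm(0)=0$, so there are no reflected terms and $\Theta[b]=b(z\cdot\omega-t)(1,\omega)$ everywhere. Hence the integral in \eqref{iso} is $\e\M(s,\omega)+o(\e)$. Adding the two sign conditions of \cite{LXZ} and letting $\e\to0$ shows that $\int e^s\M(s,\omega)\,ds$ has positive mean over $\{\omega_1=0\}$. So (b) contains Theorems 2.1 and 2.2 of \cite{LXZ}, and removes their smallness and density bounds.
\end{rem}

The last theorem shows that most profiles are covered, and that some must be excluded.

\begin{thm}\label{thm:data}
{\rm(a)} If the perturbation has nonzero total mass or momentum, that is, $\int dV_0\ne0$, then $\M\not\equiv0$.

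{\rm(b)} The profiles with $\sup\M>0$ form an open dense subset of $C_0^\infty$.

{\rm(c)} For every $\bar U$ there are data \eqref{data}, with nonzero limiting profile, which have global fan solutions for all small $\e$. These solutions satisfy (H1) and (H2), and equal $\bar U$ for $t\ge2$.
\end{thm}

Section \ref{sec:lem} contains two lemmas. The three theorems are proved in Sections \ref{sec:main}, \ref{sec:sign} and \ref{sec:data}.

\section{Two Technical Lemmas}\label{sec:lem}
We first show that disturbances cannot outrun the sound cone of $U_*$, even along the fronts. Choose $R_0$ so that the ball $|z|<R_0$ contains the support of $(\rho_0,\bu_0)$ and the set $\{|x|\le\e|\Pi(y)|,\ y\in\operatorname{supp}\Pi\}$. Let
\[
\mathcal C_\pm=\{|z-u_\pm te_1|\le R_0+c_\pm t\}.
\]
The sets $\mathcal C_\pm\cap\{t\ge0,\ \pm(x-\sigma_\pm t)\ge0\}$ are compact. Fix $R$ so that they lie in $|z|<R-1$. For $\e\le1$ we may take $R$ independent of $\e$. Call a point of $\W$ \emph{quiet} if $\Omega=\W$ and $U=\bar U$ in a neighbourhood of it.

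\begin{lem}\label{lem:prop}
Every fan solution, of any size, has the following properties.

{\rm(i)} The points of $\W$ with $|z|>t+R$ are quiet. Those in $\mathcal S$ lie on none of the three fronts.

{\rm(ii)} $U=U_\pm$ on every half-line parallel to the $x$-axis and contained in $\Omega_\pm\setminus\mathcal C_\pm$.

In particular, $U-\bar U$ has compact support on compact time intervals.
\end{lem}

\begin{proof}
\emph{Step 1: the outer regions.} Let $\mathcal A$ be the set of $X\in\Omega_+\setminus\mathcal C_+$ whose closed backward sound cone for the state $U_+$ lies in $\Omega_+$. The data equal $U_+$ on the base of such a cone, so $U=U_+$ in the cone by the classical uniqueness theorem \cite{Si84}. Clearly $\mathcal A$ is closed in $\Omega_+\setminus\mathcal C_+$.

It is also open there. At a shock point with upstream state $U_+$, the shock is spacelike for $U_+$ and has $\Omega_+$ in its past. So the cone of $X\in\mathcal A$ can meet the shock only at its vertex, and the cones of nearby points of $\Omega_+$ lie in $\Omega_+$. Thus $\mathcal A$ is a union of components of $\Omega_+\setminus\mathcal C_+$. It contains the points with $t=0$, and those with $x$ large for given $(t,y)$. The same holds in $\Omega_-$, and (ii) follows.

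\emph{Step 2: boundary relations.} In $\Omega$ write $V=U-U_*=(P,m)$. We use $\simeq$ for equality up to terms that are at least quadratic in $V$ and its derivatives. Then
\[
P_t+\dv m=0,\qquad m_t+\nabla P\simeq0,\qquad \Box P:=P_{tt}-\Delta P\simeq0 .
\]
Consider a piece of a shock on which the upstream state is $U_\pm$ and $V$ is small. Drop the index from $\sigma_\pm$ and $\beta_\pm$, and put $\chi=(1-\rho_\pm)(\Pi_\pm-\sigma t)$. By \eqref{RH0},
\begin{equation}\label{jumps}
U_*-U_\pm=(1-\rho_\pm)(1,\sigma e_1),\qquad F_j(U_*)-F_j(U_\pm)=(1-\rho_\pm)(0,\beta e_j)\quad(j\ge2).
\end{equation}
These vectors are independent. So the Rankine--Hugoniot conditions express $\nabla_{t,y}\chi$ as a smooth function of $V$, and they give
\begin{equation}\label{RHlin}
(1+\sigma^2)P\simeq2\sigma m_1,\qquad 2\sigma\chi_t\simeq(1-\sigma^2)P,\qquad \sigma m'\simeq-\beta\nabla_y\chi .
\end{equation}
Let $D=\partial_t+\sigma\partial_x$ and $N=\partial_x+\sigma\partial_t$. The equations imply
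\[
Dm_1\simeq-NP-\sigma\dv_ym',\qquad (1-\sigma^2)\Delta_yP\simeq(D^2-N^2)P .
\]
Apply $D$ to the first relation, and insert \eqref{RHlin} differentiated along the shock. This yields $(1+\sigma^2)D^2P+2\sigma DNP\simeq\beta(1-\sigma^2)\Delta_yP$, that is,
\begin{equation}\label{BC}
(1+\sigma^2-\beta)D^2P+2\sigma DNP+\beta N^2P\simeq0 .
\end{equation}
Define the space-time vector fields
\[
J[f]=Df\,(f_t,-\nabla f)-\tfrac12(f_t^2-|\nabla f|^2)(1,\sigma e_1),\qquad
J_\pm=(1+\sigma^2-\beta)J[DP]+\beta J[NP].
\]
The field $J[f]$ is the energy current of the timelike vector $D$. Its divergence is $Df\,\Box f$, and $J^x[f]-\sigma J^t[f]=-Df\,Nf$. Both coefficients in $J_\pm$ are positive. Hence $J_\pm$ has nonnegative flux through spacelike surfaces, and
\[
C^{-1}\mathcal G\le J_\pm^t\le|J_\pm|\le C\mathcal G,\qquad \mathcal G:=|\nabla_{t,z}P_t|^2+|\nabla_{t,z}P_x|^2 .
\]
Its divergence is cubic. By \eqref{BC}, its flux out of $\Omega$ through $\Pi_\pm$ is $2|\sigma|(DNP)^2$ plus cubic terms.

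\emph{Step 3: the initial edge.} Let $X=(0,0,y_0)$ with $|y_0|>R_0$. Near $X$ the upstream states are $U_\pm$, by Step 1. At $t=0$ the limits of $U$ solve the plane Riemann problem with two shocks. The two shock curves are strictly monotone in opposite directions, so $V=0$ at $t=0$.

On $\Pi_0$ the density is continuous and the jump $[\bu]=\bu^+-\bu^-$ is tangential. Subtracting the momentum equations of the two sides shows that
\[
(\partial_t+\bu^+\cdot\nabla)[\bu]+([\bu]\cdot\nabla)\bu^-
\]
has no tangential component. This is a linear homogeneous transport equation for $[\bu]$, so $V$ is continuous near $X$. The momentum equation now shows that $\nabla P$ is continuous, and hence so is $P_t$. The jump of the Hessian of $P$ is therefore a multiple of the square of the conormal. Since $\Pi_0$ is not characteristic for $\Box$, and $\Box P\simeq0$ on both sides, this jump is quadratic. So the jump of $J_\pm$ is cubic.

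We claim that $V$ vanishes to infinite order at $t=0$ near $X$. Suppose that $V=O(t^j)$ with $j\ge1$, and consider its Taylor terms of degree $j$ in $(t,x)$. They are continuous across $x=0$, and solve $P_t+\partial_xm_1=\partial_tm_1+P_x=0$ and $m'_t=0$. So there are $C_1(y)$, $C_2(y)$, common to both sides, with
\[
P=C_1(t-x)^j+C_2(t+x)^j,\qquad m_1=C_1(t-x)^j-C_2(t+x)^j
\]
to this order. By \eqref{RHlin}, $(1-\sigma)^{j+2}C_1+(1+\sigma)^{j+2}C_2=0$ for both $\sigma=\sigma_\pm$. Hence $C_1=C_2=0$. Moreover $\chi$ and $\nabla_y\chi$ are $O(t^{j+1})$. So the degree $j$ part of $m'$ vanishes on $\Sigma_\pm$, and therefore everywhere. Thus $V=O(t^{j+1})$, and the claim follows.

\emph{Step 4: local uniqueness.} We show that $X$ is quiet in two cases.
\begin{itemize}
\item[(I)] $X$ is as in Step 3. We then put $\tilde\varphi=t+|y-y_0|^2$.
\item[(II)] $X\in\Sigma_\pm$ lies on the shock at a positive time, and the upstream state is $U_\pm$ near $X$. Moreover $V$ and $\chi$ vanish in $\Omega\cap\{\varphi<\varphi(X)\}$ near $X$, for a smooth $\varphi$ with $\varphi_t>|\nabla\varphi|$. We then put $\tilde\varphi=\varphi-\varphi(X)+|(t,z)-X|^2$.
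\end{itemize}
Let $\mathcal D_\delta$ be the part of $\Omega\cap\{\tilde\varphi\le\delta\}$ near $X$, and let $\mathsf e=\sup_{\mathcal D_\delta}|V|$. Then $\mathsf e\to0$ as $\delta\to0$. In case (II), $V$ vanishes in $\mathcal D_\delta$ at distance more than $\sqrt\delta$ from $X$.

Write $f\lessapprox g$ if $f\le C_\vartheta g^{1-\vartheta}$ for every $\vartheta\in(0,1)$, uniformly for small $\delta$. All derivatives of $V$ are bounded on each side of $\Pi_0$. So interpolation gives $\|f\|_{C^j}\lessapprox\|f\|_{L^2}$ on each side, when $f$ is a component or a derivative of $V$. The same holds for $\chi$ on the shocks. The constants are uniform, because after flattening the fronts the domains are translates of a fixed one. In case (I) the flattening variable is $(x-\Pi_0)/(\Pi_\pm-\Pi_0)$. The powers of $1/t$ that it introduces are harmless, since $t^{-j}|f|\lessapprox|f|$ by Step 3.

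Let $J=\vartheta_+(x/t)J_++\vartheta_-(x/t)J_-$, where $\vartheta_\pm\ge0$ are smooth, sum to $1$, and equal $1$ near $\sigma_\pm$ respectively. For $K$ large,
\[
\dv_{t,z}(t^{-K}J)\le-t^{-K-1}\mathcal G+t^{-K}(\text{cubic terms}).
\]
Integrate over $\mathcal D_\delta$. By Steps 2 and 3, all outward fluxes are nonnegative up to cubic terms, and $\Pi_0$ contributes only cubic terms. Therefore $\int_{\mathcal D_\delta}\mathcal G\lessapprox\mathsf e^3$, and so $\sup\mathcal G^{1/2}\lessapprox\mathsf e^{3/2}$.

Now integrate twice, backward in time, along the curves on which $y$ and the flattening variable are constant. This gives $\sup|P|\lessapprox\mathsf e^{3/2}$, and by interpolation the same bound for $\nabla P$. By \eqref{RHlin} and interpolation, the bound passes to $\chi$, to $\nabla_y\chi$, and to $m$ on the shocks. Integrating $m_t\simeq-\nabla P$ at fixed $z$ extends it to $m$ in $\mathcal D_\delta$. Thus $\mathsf e\lessapprox\mathsf e^{3/2}$, which forces $\mathsf e=0$ for small $\delta$. Then $\chi=0$ as well, and $X$ is quiet.

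\emph{Step 5: conclusion.} Let $(t_0,z_0)\in\W$ with $|z_0|>t_0+R$, and put $\varphi=t+\sqrt{1+|z-z_0|^2}$. On the compact set $\W\cap\{\varphi\le t_0+1\}$ we have $t\le t_0$ and $|z|>R-1$. Suppose that this set contains a point which is not quiet. Let $X$ be such a point with $\varphi$ minimal. By (I), its time is positive.

Suppose that $X=(t,\sigma_\pm t,y)$. Along the segment from $X$ to $(0,0,y)$, $\varphi$ decreases. So the segment lies on the shock, and it avoids $\mathcal C_\pm$. By Step 1 the upstream state is $U_\pm$ near $X$. The shock contains $\Sigma_\pm\cap\{\varphi<\varphi(X)\}$, and is transversal to the level set of $\varphi$. So (II) applies, a contradiction.

Suppose that $X$ is interior to $\W$. A shock through $X$ would be tangent to the spacelike level set of $\varphi$, with downstream state $U_*$. This is impossible, as the downstream flow is subsonic. If $\Pi_0$ passes through $X$, it is at rest there and so transversal to the level set. Hence $U$ is continuous at $X$ in any case, with value $U_*$. The energy relative to $U_*$ is conserved near $X$, also across $\Pi_0$, and its flux is at most $1+o(1)$ times its density. Integrating this conservation law over $\{\tilde\varphi\le\delta\}$, with $\tilde\varphi$ as in (II), gives $U=U_*$ near $X$. This is again a contradiction.

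Finally, suppose that $\Pi_0$ contains a point of $\mathcal S$ with $|z|>t+R$. The particle there is at rest at earlier times, stays on $\Pi_0$, and meets a shock at a positive time. This contradicts $\Pi_-<\Pi_0<\Pi_+$.
\end{proof}

We record a consequence. Put
\[
h(\rho)=p(\rho)-p(1)-(\rho-1)\ge0 .
\]
Let $(\Phi,\Psi)$ be a smooth test function whose support meets $\{|z|\le t+R+\frac12\}$ only in the interior of $\W$. By Lemma \ref{lem:prop} and the weak form of \eqref{Euler},
\begin{equation}\label{weak}
\frac d{dt}\int_{|z|\le t+R}(\Phi P+\Psi\cdot m)\,dz=\int_{|z|\le t+R}\mathcal I\,dz,
\end{equation}
where $P=\rho-1$ and
\[
\mathcal I=P(\Phi_t+\dv\Psi)+m\cdot(\Psi_t+\nabla\Phi)+\nabla\Psi:\frac{m\otimes m}\rho+h(\rho)\dv\Psi .
\]

The second lemma carries the data through their interaction with the shocks.

\begin{lem}\label{lem:lin}
Assume (H1). Let $\omega\in\mathcal O$, and let $b$ be smooth and vanish on $(-\infty,s_0]$. For every fixed $T_1$ that is large in terms of $\omega$ and $s_0$,
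\[
\frac1\e\int_{|z|\le T_1+R}b(z\cdot\omega-T_1)(P+\omega\cdot m)(T_1,z)\,dz\longrightarrow\int b'(s)\M(s,\omega)\,ds
\]
as $\e\to0$ through values with $T_\e>T_1$.
\end{lem}

\begin{proof}
Let $\Theta=(\Phi,\Psi)=\Theta[b]$. On bounded sets, by \eqref{phase}, the term of index $\alpha$ vanishes unless $e^{|\alpha|}t\le C$, and its $j$-th derivatives are $O(e^{(j-1)|\alpha|})$. So $\Theta$ is continuous up to $t=0$, and off $\Sigma_\pm$
\[
|\partial\Theta|\le C(1+|\log t|),\qquad|\partial^2\Theta|\le C/t .
\]
Put $\mathcal L(U)=\Theta_t\cdot U+\sum_j\partial_j\Theta\cdot F_j(U)$. The choice of $\Xi_\alpha$ and $\ell_\alpha$ gives $\mathcal L'(\bar U)=0$ off $\Sigma_\pm$. On either side of $\Sigma_\pm$, \eqref{jumps} gives
\[
\frac{\mathcal L(U_*)-\mathcal L(U_\pm)}{1-\rho_\pm}=D(\Phi+\sigma\Psi_1)+\beta\dv_y\Psi'
=-|\eta|^2\sum_\alpha d_\alpha Q_\pm(\alpha)\,b'(\eta\cdot y-\nu_\alpha^\pm t).
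\]
This is zero by \eqref{refl}, because $\nu_\alpha^\pm$ is invariant under $\alpha\mapsto2\alpha_\pm-\alpha$.

Both $U$ and $\bar U$ are weak solutions, so
\begin{equation}\label{dual}
\Big[\int\Theta\cdot(U-\bar U)\,dz\Big]_{t=0}^{t=T_1}=\int_0^{T_1}\!\!\int\big(\mathcal L(U)-\mathcal L(\bar U)\big)\,dz\,dt .
\end{equation}
Let $\delta=o(\e^{1/2})$ be the supremum in (H1). The Rankine--Hugoniot conditions give
\[
|\Pi_\pm-\sigma_\pm t|\le C(\e+\delta t),
\]
and by Lemma \ref{lem:prop} the integrand is supported in a fixed compact set. Outside the two layers between $\Pi_\pm$ and $\Sigma_\pm$, it is $O(\delta^2|\partial\Theta|)$. The parts of the layers with $t\le C\e$ contribute $O(\e^2|\log\e|)$. For later times the layers are disjoint, and in them the integrand is $O(\delta|\partial\Theta|+(\e+\delta t)/t)$. Altogether the right side of \eqref{dual} is $O(\delta^2+\e^2|\log\e|)=o(\e)$.

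The term at $t=0$ is $\e\int b'\M\,ds+o(\e)$. At $t=T_1$, Lemma \ref{lem:prop} shows that $U-\bar U$ is supported within $o(1)$ of $\W\cap\{|z|\le T_1+R\}$. For $\alpha\ne\alpha_0$, the number $\tanh\alpha$ stays at a positive distance from $[\sigma_-,\sigma_+]$. Hence $\Xi_\alpha\le-T_1/C$ on this support when $T_1$ is large, uniformly in $\alpha\neq\alpha_0$. Near $\Sigma_\pm$ the same holds for $\alpha_0$. So only the term $b(z\cdot\omega-T_1)(1,\omega)$ remains, on a cap that lies inside $\W$.
\end{proof}

From now on, $b$ denotes the function
\begin{equation}\label{b}
b(\xi)=e^{-\iota/\xi}\quad(\xi>0),\qquad b(\xi)=0\quad(\xi\le0),\qquad B(\xi)=\int_0^\xi b ,
\end{equation}
with a parameter $\iota>0$. We have $\int b'=1$, and $B\le Cb\le C^2b'$ on bounded sets. As $\iota\to0$, $b$ increases to ${\bf 1}_{(0,\infty)}$.

\section{Proof of Theorem \ref{thm:main}: Breakdown without Sign Conditions}\label{sec:main}
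We do not follow the solution into its singularity. Ahead of a suitable characteristic it stays close to a classical solution of Burgers' equation. Behind that characteristic we only use that it is a weak solution, which yields a Hopf--Lax inequality. The two facts turn out to be incompatible after the time in \eqref{JH}.

We work along a sequence $\e\to0$ with $T_\e\to\infty$, and use the notation
\[
r=|z|,\quad\theta=z/r,\quad s=r-t,\qquad \mu=\e t^{-k},\qquad\tau=\int_1^t\mu\,dt,\qquad g=-\kappa\partial_sa_0 .
\]
Note that $\mu\le C/t$ while $\tau$ is bounded. Put $w=\int_1^\rho c(\rho')\,d\rho'/\rho'$. Then $W=(w,\bu)$ equals $U-U_*$ up to quadratic terms, and solves the symmetric system
\begin{equation}\label{sym}
w_t+\bu\cdot\nabla w+c\dv\bu=0,\qquad\bu_t+\bu\cdot\nabla\bu+c\nabla w=0,
\end{equation}
where $c=1+(\kappa-1)w+O(w^2)$.

By (H2), after passing to a subsequence, $W/\e$ tends in $C^\infty_{\rm loc}(\mathcal S)$ to a solution $W^0=(w^0,\bu^0)$ of the linearized system. It vanishes for $r>t+R$. We first find its asymptotics. Fix $\omega\in\mathcal O$ with $\omega_1\ne0$, and $s_0<R$. For $L$ large and then $t$ large, the set
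\[
\{|z+L\omega|>t+L+s_0-2\}
\]
meets $\{r\le t+R+1\}$ only in a narrow cone about $\omega$, inside $\mathcal S$. In this set, extend $W^0$ by zero for $r>t+R$. Then $\phi=\int_{r-R}^tw^0\,dt'$ satisfies $W^0=(\phi_t,-\nabla\phi)$ and $\Box\phi=0$. Cut off its Cauchy data at a large fixed time. We obtain a free wave with $C_0^\infty$ data, which agrees with $\phi$ for $s\ge s_0$ and $\theta$ in a neighbourhood $\mathcal U$ of $\omega$.

By Friedlander's theorem \cite[Theorem 6.2.1]{Ho}, such a wave is $r^{-k}$ times a smooth function of $(s,\theta,1/r)$, up to $1/r=0$, for bounded $s$. Let $A_0(s,\theta)$ be the value of that function at $1/r=0$. Then
\begin{equation}\label{Fried}
W^0=-r^{-k}\partial_sA_0\,(1,\theta)+O(r^{-k-1})\qquad(s\ge s_0,\ \theta\in\mathcal U),
\end{equation}
and this expansion may be differentiated in $s$ and $\theta$.

For $\omega'\in\mathcal U$, Lemma \ref{lem:lin} shows that the integral of $w^0+\omega'\cdot\bu^0$ over $\{z\cdot\omega'>t+s\}$ equals $\M(s,\omega')$ for all large $t$. This half-space cuts from the sphere $r=t+s'$ a cap of area $(1+o(1))(2\pi r(s'-s))^k/\Gamma(k+1)$. Letting $t\to\infty$ and comparing with \eqref{Abel}, we find
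\[
A_0(s,\theta)=\int_s^\infty a_0(s',\theta)\,ds' .
\]

Let $a(\tau,s,\theta)$ solve $a_\tau+\kappa aa_s=0$ with data $a_0$, and put $A=\int_s^\infty a\,ds'$. The characteristics are $s=S(\tau,q,\theta):=q+\kappa\tau a_0(q,\theta)$. We use $a$ only ahead of a characteristic, where $S_q=1-\tau g>0$. There $A_\tau=\kappa a^2/2$, and so
\begin{equation}\label{char}
A(\tau,S,\theta)=A_0(q,\theta)-\frac{(S-q)^2}{2\kappa\tau},\qquad S=S(\tau,q,\theta).
\end{equation}

\begin{lem}\label{lem:A}
Let $s_0+1\le q_1\le R$ and $\tau_1>0$. Suppose that $\tau_1g(q,\omega)<1$ for all $q\ge q_1$. Then there is a neighbourhood $\mathcal U_1$ of $\omega$ such that, for small $\e$, the solution is smooth and
\[
W=\mu\big(a\,(1,\theta)+o(1)\big),\qquad\nabla W=O(\mu),
\]
uniformly for $\theta\in\mathcal U_1$, $S(\tau,q_1,\theta)\le s\le R$, $\e^{-3/2}\le t<T_\e$ and $\tau\le\tau_1$.
\end{lem}

\begin{proof}
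Choose $0<d<1/4$ and neighbourhoods $\mathcal U_1\Subset\mathcal U_2\Subset\mathcal U$ of $\omega$ such that $\tau_1g\le1-d$ on $[q_1-3d,\infty)\times\mathcal U_2$. Take a smooth $q(\theta)\ge q_1$, equal to $q_1$ on $\mathcal U_1$ and to $R+1$ off a compact subset of $\mathcal U_2$. Put
\[
\zeta=S\big(\tau,q(\theta)-2d+d\tau/\tau_1,\theta\big),\qquad\xi=s-\zeta+K/t,\qquad\mathcal R(t)=\{z:\xi\ge0,\ s\le R\}.
\]
The constant $K$ is fixed below. For $t\ge T_2$, with $T_2$ large, $\mathcal R$ lies in $\mathcal S$ and $a$ is smooth on it. On $s=\zeta$ we have $\zeta_\tau-\kappa a\ge d^2/\tau_1$.

Let $W^a=\e\big(r^{-k}a,-\nabla(r^{-k}A)\big)$. We have $\Delta(r^{-k}A)=r^{-k}(A_{ss}+O(r^{-2}))$. So inserting $W^a$ in \eqref{sym} leaves the residual
\[
\mu^2(a_\tau+\kappa aa_s)(1,\theta)+O(\mu t^{-2}+\mu^2t^{-1}+\mu^3)=O(\mu t^{-2}).
\]
Let $\Gamma$ range over the spatial translations and the rotations, the latter acting on $\bu$ as Lie derivatives. These commute with the linear part of \eqref{sym}, and preserve the bound on the residual. Put
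\[
\|f\|=\sum_{|I|\le6}\|\Gamma^If\|_{L^2(\mathcal R(t))},\qquad Z=W-W^a .
\]
The residual has norm $O(\e t^{-2})$. By \eqref{Fried}, $\|Z(T_2)\|\le\e(C/T_2+o(1))$. Since $Z$ extends smoothly by zero to $s>R$, Sobolev's inequality in the variables $(s,\theta)$ gives
\begin{equation}\label{Sob}
|\Gamma^IZ|\le Ct^{-k}\|Z\|\qquad(|I|\le4).
\end{equation}
None of the constants $C$ depends on $T_2$.

Assume, as a bootstrap hypothesis, that up to a given time $\mathcal R$ meets no front and $\|Z\|\le\delta_0\e$. On $\xi=0$ we then have
\begin{equation}\label{space}
\xi_t+\bu\cdot\nabla\xi+c|\nabla\xi|\le-\mu\Big(\frac{d^2}{\tau_1}-C\delta_0-\frac{C(1+K)}t\Big)-\frac{K-C}{t^2}<0,
\end{equation}
if $\delta_0$ is small, $K$ is large, and then $T_2$ is large. So the inner boundary is spacelike, and contributes with the good sign to the energy inequality. The outer boundary contributes nothing. In each commutator term, at most one factor carries more than three derivatives. So \eqref{Sob} and the usual energy estimate give
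\[
\|Z(t)\|\le C\|Z(T_2)\|+C\int_{T_2}^t\big(\mu\|Z\|+\e t'^{-2}\big)dt' .
\]
Hence $\|Z\|\le Ce^{C\tau_1}\e(1/T_2+o(1))$. This improves the assumed bound if $T_2$ is large and $\e$ is small.

No front can enter $\mathcal R$ either. At a first point of contact, the front is subsonic relative to the state on the side of $\mathcal R$. So it contains a timelike curve through that point. By \eqref{space}, the slightly earlier points of this curve have $\xi>0$. They lie either in $\mathcal R$ or in $\mathcal S\cap\{s>R\}$, and neither set meets a front at those times.

The bootstrap is closed. As $T_2$ is arbitrarily large, \eqref{Sob} gives the lemma.
\end{proof}

\begin{lem}\label{lem:B}
Let $q_1,\tau_1$ be as in Lemma \ref{lem:A}, let $s_0+2\le q_2\le q_1$, and suppose that $\tau(T_\e)>\tau_1$ along the sequence. Then there is a neighbourhood $\mathcal U_0$ of $\omega$ with the following property. Let $\zeta_0,\zeta_1$ be smooth on $S^{n-1}$ and equal to $R+1$ off a compact subset of $\mathcal U_0$. If $\zeta_0\ge q_2$ and $\zeta_1\ge S(\tau_1,q_1,\cdot)$ in $\mathcal U_0$, then
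\begin{equation}\label{HL}
\int_{\mathcal U_0}\Big(A(\tau_1,\zeta_1,\theta)-A_0(\zeta_0,\theta)+\frac{(\zeta_1-\zeta_0)^2}{2\kappa\tau_1}\Big)d\theta\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Let $t_0=\e^{-3/2}$, so that $\tau(t_0)\to0$, and define $t_1$ by $\tau(t_1)=\tau_1$. Choose $\mathcal U_0$ so that Lemma \ref{lem:A} holds in it, both for $(q_1,\tau_1)$ and for $q_2-1$ with some small slow time. Put
\[
\zeta=\zeta_0+(\zeta_1-\zeta_0)\tau/\tau_1,\qquad\xi=s-\zeta,\qquad v=\mu\zeta_\tau=O(1/t),\qquad G=t^{-k}B(\xi).
\]
We work where $\xi\ge0$ and $s\le R+\frac12$, so $s$ is bounded. Constants may depend on $\iota$. We have
\[
\xi_t=-1-v,\quad\xi_{tt}=O(t^{-2}),\quad1\le|\nabla\xi|^2\le1+Ct^{-2},\quad\nabla^2\xi=\frac{I-\theta\otimes\theta}t+O(t^{-2}).
\]
It follows that
\begin{equation}\label{convex}
t^k\,\nabla^2G:m\otimes m\ge\Big(1-\frac Ct\Big)b'\,(m\cdot\nabla\xi)^2+\frac b{2t}|m|^2,\qquad t^k\Delta G\ge b' .
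\end{equation}
Also $\Delta G-G_{tt}=t^{-k}b'\,(-2v+O(t^{-2}))$, because the terms of order $1/t$ in $\Delta\xi+2k\xi_t/t$ cancel. Define
\[
f=t^{-k}b'\Big(-\frac{2(\kappa-1)}\kappa v+\frac{v^2}{\kappa^2}+t^{-11/4}\Big),\qquad
H=\Delta G-G_{tt}-f=t^{-k}b'\Big(-\frac{2v}\kappa+O(t^{-2})\Big).
\]
In \eqref{weak} we take
\[
\Psi=\nabla G,\qquad\Phi=-G_t+\int_t^\infty H(t',z)\,dt' .
\]
The integrand is supported in an interval of bounded length, since $\xi_t\le-1/2$. By construction $\Phi_t+\dv\Psi=f$.

To compute $\Psi_t+\nabla\Phi=\int_t^\infty\nabla H\,dt'$, put ${\bf n}=\nabla\xi/(1+v)$. Then ${\bf n}=\theta+O(1/t)$ and ${\bf n}_t=O(t^{-2})$. The function $H$ is a combination of $b'(\xi)$, $b(\xi)$ and $B(\xi)$. Its coefficients, as functions of $(t,s,\theta)$, are $O(t^{-k-1})$ together with their $t\partial_t$, $\partial_s$ and $\nabla_\theta$ derivatives. The operator $\nabla+{\bf n}\partial_t$ annihilates $\xi$, and gains a factor $1/t$ on such coefficients. Thus $\nabla H+\partial_t({\bf n}H)=O(t^{-k-2})b'$, and
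\[
\Psi_t+\nabla\Phi={\bf n}H+O(t^{-k-2})b=t^{-k}b'\Big(-\frac{2v}\kappa+O(t^{-2})\Big)\nabla\xi+O(t^{-k-2})b .
\]
Complete the squares in $m\cdot\nabla\xi$ and in $|m|$, using \eqref{convex}. The terms of $\mathcal I$ that contain $m$ add up to at least $-t^{-k}b'\rho\,(v^2/\kappa^2+Ct^{-3})$. Hence
\[
\mathcal I\ge t^{-k}b'\Big(h(\rho)-\frac{2(\kappa-1)}\kappa vP-\frac{v^2}{\kappa^2}-t^{-11/4}+\rho\,(t^{-11/4}-Ct^{-3})\Big).
\]
The last term in the bracket is positive for $t\ge t_0$. The function $h$ is convex, and $h=(\kappa-1)P^2+O(P^3)$. So for all $\rho>0$ the first two terms add up to at least $-(\kappa-1)v^2/\kappa^2-C|v|^3$. When $\kappa=1$ this follows from $h\ge0$. Consequently, whatever the values of $\rho$ and $m$,
\[
\mathcal I\ge-t^{-k}b'\,\big(v^2/\kappa+2t^{-11/4}\big).
\]
Since $dz=r^{2k}ds\,d\theta$ and $\int b'=1$, we obtain
\[
\int_{t_0}^{t_1}\!\!\int_{|z|\le t+R}\mathcal I\ge-(1+o(1))\frac\e{\kappa\tau_1}\int(\zeta_1-\zeta_0)^2d\theta-Ct_0^{-3/4}.
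\]
The last term is $O(\e^{9/8})$.

At $t_0$ and $t_1$ we have $(\Phi,\Psi)=t^{-k}(b\,(1,\theta)+O(1/t))$, and Lemma \ref{lem:A} describes the solution on the support. Divide the integrated form of \eqref{weak} by $2\e$, and let $\e\to0$. We get
\[
\iint b(s-\zeta_1)a(\tau_1,s,\theta)\,ds\,d\theta-\iint b(s-\zeta_0)a_0(s,\theta)\,ds\,d\theta\ge-\int\frac{(\zeta_1-\zeta_0)^2}{2\kappa\tau_1}d\theta .
\]
Letting $\iota\to0$ gives \eqref{HL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertion is that $\limsup\tau(T_\e)\le1/\Lambda$. Suppose instead that $\tau(T_\e)>\bar\tau>1/\Lambda$ along a sequence. By continuity there is $\omega\in\mathcal O$ with $\omega_1\ne0$ and $\sup g(\cdot,\omega)>1/\bar\tau$. By Sard's theorem, $g(\cdot,\omega)$ has a regular value $\lambda$ strictly between these two numbers. Let $q_1$ be the largest solution of $g(q,\omega)=\lambda$. Then $g\le\lambda$ on $[q_1,\infty)$, and $g>\lambda$ on some interval $[q_2,q_1)$. We take $s_0=q_2-2$. Consider
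\[
\mathcal F_\tau(q)=A_0(q,\omega)-\frac{(S(\tau,q_1,\omega)-q)^2}{2\kappa\tau}.
\]
We have $\mathcal F_\tau'(q_1)=0$ and $\mathcal F_\tau''=(g-1/\tau)/\kappa$. Hence $\mathcal F_\tau(q_2)>\mathcal F_\tau(q_1)$ for $\tau=1/\lambda$, and therefore also for some $\tau_1<1/\lambda$. Both lemmas apply to this $\tau_1$.

Choose a smooth $q(\theta)\ge q_1$ with $q(\omega)=q_1$, equal to $R+1$ off a compact subset of $\mathcal U_0$. Put $\zeta_1=S(\tau_1,q(\theta),\theta)$. By \eqref{char}, the integrand in \eqref{HL} vanishes wherever $\zeta_0=q(\theta)$. If $\zeta_0=q_2$, it is negative on a small ball about $\omega$, since its value at $\omega$ is $\mathcal F_{\tau_1}(q_1)-\mathcal F_{\tau_1}(q_2)$. Take $\zeta_0=q_2$ on this ball, and pass smoothly to $q(\theta)$ across a sufficiently thin layer. Then the integral in \eqref{HL} is negative. This contradiction proves \eqref{JH}.
\end{proof}

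\section{Proof of Theorem \ref{thm:sign}: One Sign Condition}\label{sec:sign}
Here a plane test function is enough. We push it slowly out of the sound cone.

\begin{lem}\label{lem:plane}
Let $\omega\in\mathcal O$ and $s_0<R$. Let $T_1\ge1$ be so large that the cap $\{z\cdot\omega\ge t+s_0,\ |z|\le t+R+1\}$ is interior to $\W$ for $t\ge T_1$. Suppose that a fan solution on $[0,T)$ satisfies, at $t=T_1$ and with $b=b(z\cdot\omega-T_1-s_0)$,
\[
\int_{|z|\le T_1+R}b\,(P+\omega\cdot m)\,dz\ge I,\qquad\int_{|z|\le T_1+R}b\,\omega\cdot m\,dz\ge-C_0,
\]
where $0<I\le1$ and $C_0\ge0$. Then $\int_{T_1}^Tt^{-k}dt\le C/I$, where $C$ depends only on $R,s_0,\iota,C_0$.
\end{lem}

\begin{proof}
Let $v=\delta t^{-k}$ and $\xi=z\cdot\omega-t-s_0-\int_{T_1}^tv\,dt'$. In \eqref{weak} take
\[
\Phi=b(\xi),\qquad\Psi=(1+v+Kv^2)b(\xi)\,\omega,
\]
where $K\ge1$ and $K\delta\le1$. Then $\Phi_t+\dv\Psi=Kv^2b'$. The vector $\Psi_t+\nabla\Phi$ is parallel to $\omega$, and has length at most $C_1vb'$ with $C_1$ independent of $K$. Fix $K\ge C_1^2/4$. Then
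\[
\mathcal I\ge b'\Big(Kv^2(\rho-1)-C_1v|\omega\cdot m|+\frac{(\omega\cdot m)^2}\rho\Big)\ge-Kv^2b' .
\]
The cap has volume $O(t^k)$. So the functional in \eqref{weak} is at least
\[
I-2C_0\delta-C\delta\int_{T_1}^tv\,dt' .
\]
On the other hand, it vanishes when $\int_{T_1}^tv\,dt'=R-s_0$. If $\delta$ is a small multiple of $I$, these two facts are incompatible. So that time is not reached before $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
(a) Take $s_0=s$, and $\iota$ so small that $\int b'(s'-s_0)\M(s',\omega)\,ds'>0$. Fix $T_1$ large. If $T_\e>T_1$, then Lemma \ref{lem:lin} and (H1) give the hypotheses of Lemma \ref{lem:plane} with $I=\e/C$. This proves \eqref{order}.

(b) Again take $s_0=s$. For large $T_1$, which we may assume to be less than the lifespan, put
\[
I_\pm(t)=\int_{\R^n}b\big(z\cdot\omega-T_1-s_0\mp(t-T_1)\big)(\rho-\bar\rho\pm\omega\cdot m)\,dz .
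\]
The integrands have compact support by Lemma \ref{lem:prop}. Since $p=\rho$ and $\omega\cdot\bar\bu=0$, the equations give
\[
I_\pm'(t)=\pm\int b'\,\frac{(\omega\cdot m)^2}\rho\,dz .
\]
By \eqref{iso}, $I_+(0)>0$ for small $\iota$. Therefore
\[
I_+(T_1)\ge I_+(0)>0,\qquad2\int b\,\omega\cdot m\,dz\Big|_{t=T_1}=I_+(T_1)-I_-(T_1)\ge-|I_-(0)| .
\]
If $z\cdot\omega\ge T_1+s_0$, then $|(\sigma_\pm T_1,y)|>T_1+R$. By Lemma \ref{lem:prop}, the integrals at time $T_1$ thus reduce to those in Lemma \ref{lem:plane}, and the lifespan is finite. If $\M(s,\omega)>0$, Remark \ref{rem:iso} gives $I_+(0)\ge\e/C$ for a fixed $\iota$, while $I_-(0)=O(\e)$. So \eqref{order} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:data}: Radiating and Silent Data}\label{sec:data}
\begin{proof}[Proof of {\rm(a)}]
Suppose that $\M\equiv0$. Write $\int dV_0=(M_0,M_1,M')$, fix a unit vector $e\in\R^{n-1}$, and put
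\[
E(\alpha)=M_0\cosh\alpha+M_1\sinh\alpha+M'\cdot e .
\]
Let $s\to-\infty$ in \eqref{M}, with $\omega=(\tanh\alpha,e/\cosh\alpha)$. Summing the two chains separately gives
\begin{equation}\label{fe}
E+Q_+\mathcal H_++Q_-\mathcal H_-=0\qquad\text{on }(\alpha_-,\alpha_+).
\end{equation}
Here, with $\alpha_1=2\alpha_+-\alpha$, $\alpha_2=2\alpha_--\alpha_1$, and so on,
\[
\mathcal H_+(\alpha)=-\frac{E(\alpha_1)}{Q_+(\alpha_1)}+\frac{Q_-(\alpha_1)}{Q_+(\alpha_1)}\frac{E(\alpha_2)}{Q_-(\alpha_2)}-\frac{Q_-(\alpha_1)}{Q_+(\alpha_1)}\frac{Q_+(\alpha_2)}{Q_-(\alpha_2)}\frac{E(\alpha_3)}{Q_+(\alpha_3)}+\cdots,
\]
and $\mathcal H_-$ is obtained by exchanging the indices $+$ and $-$.

By \eqref{RH0}, $0\le1-\beta_\pm<1-\sigma_\pm^2$. So the complex zeros of $Q_\pm$ are purely imaginary. The series therefore defines a holomorphic function for $\operatorname{Re}\alpha<2\alpha_+$, which is $O(e^{\operatorname{Re}\alpha})$ for $\operatorname{Re}\alpha\le\alpha_+$. The analogous statement holds for $\mathcal H_-$, and \eqref{fe} extends to $2\alpha_-<\operatorname{Re}\alpha<2\alpha_+$. The series also shows that
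\[
Q_+(\alpha_1)\mathcal H_+(\alpha)=-E(\alpha_1)-Q_-(\alpha_1)\mathcal H_-(\alpha_1).
\]
Comparing with \eqref{fe} at $\alpha_1$, we get $\mathcal H_+(\alpha)=\mathcal H_+(2\alpha_+-\alpha)$ near $\alpha_+$. So $\mathcal H_+$ extends by reflection to a bounded entire function, which tends to zero as $\operatorname{Re}\alpha\to-\infty$. By Liouville's theorem $\mathcal H_+=0$, and likewise $\mathcal H_-=0$. Thus $E=0$ for every $e$, that is, $\int dV_0=0$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Each $\M(s,\omega)$ is a continuous linear functional of the profile, so the set is open. By (a) and linearity, some profile has $\M(s,\omega)>0$ at some point. Translating this profile in the direction $\eta$ moves $s$ as far to the right as we wish. For any given profile, $\M(\cdot,\omega)$ vanishes far to the right. So adding an arbitrarily small positive multiple of a suitable translate makes $\M$ positive somewhere.
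\end{proof}

\begin{proof}[Proof of {\rm(c)}]
We prescribe the shock, and solve for the gas ahead of it. Take $0\not\equiv\psi\in C_0^\infty((1,2)\times\R^{n-1})$, and set
\[
\Pi_+=\sigma_+t+\e\psi,\qquad\Pi_0=0,\qquad\Pi_-=\sigma_-t .
\]
Let $U=U_*$ in $\Omega$, and $U=U_-$ in $\Omega_-$. Let ${\bf n}$ be the spatial unit normal of $\Pi_+$ pointing into $\Omega_+$, and let $\varsigma$ be its normal speed. The Rankine--Hugoniot conditions hold if the upstream trace satisfies
\[
\rho\,\frac{p(1)-p(\rho)}{1-\rho}=\varsigma^2,\qquad\bu=\varsigma(1-1/\rho)\,{\bf n}.
\]
The left side of the first equation has positive derivative in $\rho$. So these formulas define a trace with $\rho<1$, which is smooth in $(\e,t,y)$ and equals $U_+$ off the support of $\psi$.

The upstream flow is supersonic. Hence \eqref{sym} is symmetric hyperbolic near $U_+$ with $x'=x-\Pi_+(t,y)$ as evolution variable, and $(t,y)\in\R^n$ as space variables. For fixed $L$ and small $\e$, the standard theory gives a smooth solution for $0\le x'\le L$ with the above trace. It depends smoothly on $\e$. As $x'$ increases, all signals move towards smaller $t$ at a rate bounded above and below. If $L$ is large, the support of $U-U_+$ thus lies in $t<0$ for $x'\ge L-1$.

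Restrict to $t\ge0$, and extend by $U_+$ for $x'>L$. The result is a global fan solution. It satisfies (H1) and (H2), and equals $\bar U$ for $t\ge2$. Its data have the form \eqref{data}, with $\Pi=0$ and with profiles supported in $x>0$ that converge in $C_0^\infty$. If the limiting profile were zero, then $\partial_\e U|_{\e=0}$ would vanish in $\{x\ge\sigma_+t\}$, by uniqueness for the linearized system. But the trace of its density on $\Sigma_+$ is a nonzero multiple of $\psi_t$.
\end{proof}

\end{document}
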